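\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\cm}{cm}
\DeclareMathOperator{\ps}{ps}
\DeclareMathOperator{\dep}{dp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

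\begin{document}
\title{Nearly isogenous Jacobians of incommensurable modular and Shimura curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take two curves uniformized by arbitrary congruence groups in distinct quaternion algebras over $\Q$. We determine how close to isogenous their Jacobians can be. If the algebras differ at $s$ primes and the larger genus is $g$, then the isogeny factors that are not shared have total dimension at least $\kappa g^{1-1/s}-C$, with absolute constants $\kappa>0$ and $C$. Hence only finitely many such pairs, over all discriminants and levels, have isogenous Jacobians. When the two algebras are fixed, the exponent becomes $1-1/(4s)$. Both exponents are optimal. In particular, any finite list of quaternion algebras admits curves whose Jacobians agree up to a vanishing proportion of their dimension.
\end{abstract}

\maketitle

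\section{Introduction}

The modular curves of Mazur's Program B \cite{Maz}, and their quaternionic counterparts, are largely studied through their Jacobians. These are built from the abelian varieties attached to newforms. By the Jacquet--Langlands correspondence, one newform can contribute to curves whose uniformizing groups are not even commensurable. Such curves may then have closely related Jacobians, as in the following two cases.

\begin{itemize}
\item Ribet \cite{RibA} showed that $\Jac(X_0^D(N))$ is isogenous to the $D$-new part of $\Jac(X_0(DN))$; see also \cite{HPS}. For $D=pq$ and $N=1$, the two curves have genus about $pq/12$, and the part left over has dimension about $(p+q)/6$.
\item Occasionally nothing is left over, as for $X_0(26)$ and $X_0^{26}(1)$. Ad\v zaga, P\u adurariu and Saia \cite{APS} recently found all isogenies between Jacobians of Atkin--Lehner quotients of squarefree level. In \cite[\S6]{APS} they raise the problem for arbitrary levels and arbitrary congruence groups.
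\end{itemize}

We treat arbitrary congruence groups of distinct discriminants, and we ask for more than the absence of an isogeny: we ask how large the obstruction to one must be. A \textbf{congruence curve of discriminant $D$} is the compactified quotient of the upper half-plane by a congruence group in the indefinite quaternion algebra over $\Q$ of discriminant $D\geq 1$. All Atkin--Lehner quotients are included (see \S\ref{ss:groups}). Given two such curves $X$ and $X'$, let $A$ be an abelian variety of largest dimension that is an isogeny factor over $\C$ of both Jacobians, and put
\[ \delta(X,X')=g(X)+g(X')-2\dim A. \]
Thus $\delta(X,X')=0$ exactly when the Jacobians are geometrically isogenous. For discriminants $D\neq D'$, let $s$ be the number of primes dividing exactly one of them. This is an even number, so $s\geq2$.

\begin{theorem}\label{thm:uniform}
There are absolute constants $\kappa>0$ and $C$ with the following property. If $X$ and $X'$ are congruence curves of discriminants $D\ne D'$, and $g=\max\{g(X),g(X')\}$, then
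\[ \delta(X,X')\geq \kappa\, g^{1-1/s}-C. \]
For each even $s\geq 2$ the exponent is optimal.
\end{theorem}

So, up to a constant, no incommensurable pair comes closer to an isogeny than Ribet's pairs $X_0(pq)$ and $X_0^{pq}(1)$ with $p$ and $q$ of the same size. There are finitely many congruence curves of each genus \cite{LMR}, and so we obtain the following.

\begin{corollary}
For each $d\geq0$, only finitely many pairs of congruence curves of distinct discriminants satisfy $\delta(X,X')\le d$. In particular, only finitely many such pairs have geometrically isogenous Jacobians.
\end{corollary}

Ribet's pairs are nearly isogenous because the primes in the discriminant are large. For fixed $D$, a positive proportion of $\Jac(X_0(DN))$ is missing from $\Jac(X_0^D(N))$ as $N$ grows, and one might expect the same for all congruence curves of two fixed discriminants. This is false, and our second theorem gives the exact order of the smallest possible discrepancy.

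\begin{theorem}\label{thm:fixed}
Fix discriminants $D\neq D'$. Let $X$ and $X'$ denote congruence curves of these discriminants, and let $g=\max\{g(X),g(X')\}$. There are constants $\kappa>0$ and $C$, depending only on $D$ and $D'$, such that the following hold.
\begin{enumerate}
\item Every pair satisfies $\delta(X,X')\geq \kappa\, g^{1-1/(4s)}-C$.
\item There are pairs with $g$ arbitrarily large and $\delta(X,X')\leq C g^{1-1/(4s)}$.
\end{enumerate}
\end{theorem}

For example, the Jacobians of a modular curve and a Shimura curve of discriminant $6$ can agree up to $O(g^{7/8})$ dimensions, and cannot do better. The construction applies to several algebras at once.

\begin{corollary}\label{cor:family}
Let $D_1,\dots,D_k$ be discriminants and let $\varepsilon>0$. There are congruence curves $X_i$ of discriminant $D_i$ and of positive genus, and a common isogeny factor $A$ of all the $\Jac(X_i)$, such that $\dim A\geq(1-\varepsilon)g(X_i)$ for every $i$.
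\end{corollary}

These results are asymptotic. We do not list the exceptional pairs, and we do not decide the $151$ possible isomorphisms left open in \cite{APS}. Nor do we treat $D=D'$, where the Gassmann--Sunada construction is a further source of isogenies \cite{PR}.

We now indicate the method. A newform that is a principal series at $p$ cannot appear on a curve whose discriminant is divisible by $p$. The proof in \cite{APS} uses the existence of forms with prescribed Atkin--Lehner signs, and Weinstein \cite{Wei} established the existence of forms with prescribed ramification. We need instead to count principal series forms on an arbitrary congruence curve. If the group has level $p^c$ at $p$, measured at the best vertex of the Bruhat--Tits tree, we show that they make up a proportion $\gg_p p^{-c/2}$ of all forms. We also show that level $p^c$ costs a factor $\gg_p p^{2c}$ in the genus. Both estimates come from one commutator inequality, and together they give the exponent $1/(4s)$.

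The extremal groups are modelled on the kernels of the characters that occur in Howe's orbit method \cite{How} and in the minimal vectors of Hu, Nelson and Saha \cite{HNS}. We compare them across the Jacquet--Langlands correspondence by a Gauss sum identity. That identity is an explicit instance of the compatibility of transfer with the Fourier transform \cite{Wal}.

Section \ref{s:background} fixes notation and recalls the representation theory that we need. Section \ref{s:counting} contains tools for counting isogeny factors, including a bound for the factors with complex multiplication. The lower bounds are proved in Section \ref{s:lower}, and their optimality in Section \ref{s:construction}. Section \ref{s:questions} raises two questions.

\section{Background}\label{s:background}

\subsection{Congruence groups and their genera}\label{ss:groups}

Let $B$ be the indefinite quaternion algebra over $\Q$ of discriminant $D$. Let $B^1$ and $B_+^\times$ be its groups of elements of norm $1$ and of positive norm. A \textbf{congruence group} is a lattice $\Gamma\subset B_+^\times/\Q^\times\subset\mathrm{PGL}_2(\mathbb R)^+$ that contains the image of a principal congruence subgroup of $\mathcal O^1$, for some maximal order $\mathcal O$. We write $X_\Gamma$ for the associated compact curve, $g(\Gamma)$ for its genus, and $v(\Gamma)$ for the covolume of $\Gamma$ divided by $4\pi$.

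Every Fuchsian lattice has $v\geq1/84$ and $g-1\leq v$. For congruence groups, Zograf's inequality and the bound $\lambda_1\geq 3/16$ give $g+1\geq 3v/32$ \cite{Zog, LMR}. Therefore
\begin{equation}\label{eq:genus}
v(\Gamma)/20\leq g(\Gamma)-1\leq v(\Gamma)\qquad\text{whenever }v(\Gamma)\geq50.
\end{equation}

Let $\Gamma^1$ be the preimage of $\Gamma$ in $B^1$, and let $K$ be its closure in $B^1(\A_f)$. By strong approximation, $K$ is compact and open, and $K\cap B^1=\Gamma^1$. Put $K_p=K\cap B^1(\Q_p)$. Both $K$ and $K_p$ are normalized by $\Gamma$. Let $\Sigma(\Gamma)$ consist of the primes dividing $30D$, together with the primes $\ell$ for which $K_\ell$ is not $\GL_2(\Q_\ell)$-conjugate to $\SL_2(\Z_\ell)$.

\begin{lemma}\label{lem:volume}
Let $\mathcal O$ be a maximal order with $K\subset\widehat{\mathcal O}^1$, and write $\Sigma=\Sigma(\Gamma)$.
\begin{enumerate}
\item A prime $\ell\nmid30D$ lies in $\Sigma$ if and only if the image of $K$ in $\SL_2(\F_\ell)$ is proper.
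\item We have $v(\Gamma^1)\leq2^{|\Sigma|}v(\Gamma)$ and $v(\Gamma)\gg\prod_{\ell\in\Sigma}(\ell-1)/2$.
\end{enumerate}
In particular, $C^{|\Sigma|}\ll_{C,\varepsilon}v(\Gamma)^\varepsilon$ for all $C,\varepsilon>0$.
\end{lemma}

\begin{proof}
If $\ell\notin\Sigma$, then $K_\ell=\mathcal O_\ell^1$ and the image is everything. Conversely, suppose that the image is everything. Then $K$ projects onto $\SL_2(\Z_\ell)$ \cite[Ch.~IV, \S3.4]{Ser}. By Goursat's lemma, $\SL_2(\Z_\ell)/K_\ell$ is a subquotient of the product of the other local factors. If it were nontrivial, it would map onto $\mathrm{PSL}_2(\F_\ell)$. By Dickson's classification, for $\ell\geq7$ this simple group is not a subquotient of any other local factor. This proves (1).

For $\ell\notin\Sigma$, the elements of $\Gamma$ normalize $K_\ell$, so their norms have even valuation at $\ell$. This gives the first inequality in (2). Next,
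\[ v(\Gamma^1)=\tfrac1{12}\,[\widehat{\mathcal O}^1:K]\prod_{\ell\mid D}(\ell-1). \]
A proper subgroup of $\SL_2(\F_\ell)$ has index at least $\ell$, so (1) gives $v(\Gamma^1)\gg\prod_{\ell\in\Sigma}(\ell-1)$. The second inequality follows.
\end{proof}

\subsection{Local representations}\label{ss:local}

Fix a character $\psi$ of $\Q_p$ with kernel $\Z_p$. A vertex $x$ of the Bruhat--Tits tree corresponds to a maximal order $\mathcal O_x$ of $M_2(\Q_p)$. Let $\fg_x$ be its trace zero part. Put $J_x(0)=\mathcal O_x^1$, and let $J_x(m)$ be its principal congruence subgroup of level $p^m$. In the quaternion division algebra over $\Q_p$, let $\mathfrak P$ be the maximal ideal and let $U_k$ be the group of elements of norm $1$ in $1+\mathfrak P^k$.

Let $\pi$ be an infinite-dimensional irreducible smooth representation of $\GL_2(\Q_p)$. It is either a discrete series or an irreducible principal series, and we use \textbf{principal series} only in the latter sense. Let $r(\pi)$ be the least $r\geq0$ with $\pi^{J_x(r)}\neq0$. This does not depend on $x$, and it is unchanged by twisting.

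Two tempered representations have the same \textbf{type} if they are twists of each other, or if both are principal series $\pi(\chi_1,\chi_2)$ with the same pair $(\chi_1/\chi_2)^{\pm1}|_{\Z_p^\times}$. The restriction of $\pi$ to a compact subgroup of $\SL_2(\Q_p)$ depends only on its type. We use the following standard facts, in which the implied constants are absolute.

\begin{enumerate}
\item[(R1)] The representation $\pi$ is a principal series in each of two cases. The first is that $\pi$ contains a character $h\mapsto\psi(up^{-n-1}(h_{11}-1))$ of $J_x(n)$, with $n\geq1$ and $u\in\Z_p^\times$. The second is that $\pi$ contains the inflation to $J_x(0)$ of a representation $I(\chi)$ of $\SL_2(\F_p)$ induced from a Borel subgroup, with $\chi^2\neq1$.
\item[(R2)] If the Jacquet--Langlands transfer of $\pi$ has a nonzero $U_k$-fixed vector, with $k\geq 1$, then $r(\pi)\leq\lceil(k+1)/2\rceil$.
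\item[(R3)] We have $\dim\pi^{J_x(n)}\ll p^n$. An irreducible representation of $J_x(0)$ of exact level $p^n$ has dimension $\gg p^n$. There are $\ll p^r$ types with $r(\pi)=r$, and each has Plancherel mass $\gg p^r$ for the norm one group.
\end{enumerate}

In (R3), the Haar measure gives mass $1$ to $J_x(0)$, and mass $1/(p-1)$ to the norm one group of the division algebra; see \cite{Cas, NW, AP} for the explicit formulas. For (R1), a twist of $\pi$ contains the corresponding character of a congruence subgroup or Iwahori subgroup of $\GL_2$. By \cite[\S14]{BH}, its Jacquet module then contains some $\chi_1\otimes\chi_2$ with $\chi_1/\chi_2$ ramified. For (R2), a twist of the transfer is trivial on $1+\mathfrak P^k$. It has conductor exponent at most $k+1$, and its central character has conductor exponent at most $\lceil k/2\rceil$. The newvector of the same twist of $\pi$ gives the bound.

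For $\xi\in\mathfrak{sl}_2(\Q_p)$, note that $\xi^2$ is a scalar, and put $\psi_\xi(\exp Y)=\psi(\tr\xi Y)$. We write $\fl^\#$ for the dual of a lattice $\fl$ under the trace form.

\begin{lemma}\label{lem:intertwine}
Suppose that $J=\exp\fl$ is a subgroup and that $\psi_\xi$ is a character of $J$ occurring in $\pi$. Let $r\geq\max\{r(\pi),1+\ord_p2\}$. Then some $\xi'\in\xi+\fl^\#$ satisfies $\ord_p(\xi'^2)\geq-2r-2\ord_p2$.
\end{lemma}

\begin{proof}
The spaces $\pi^{J_y(r)}$, as $y$ varies, span $\pi$. One of them therefore has nonzero projection to the $\psi_\xi$-eigenspace. For this $y$, the character $\psi_\xi$ is trivial on $J\cap J_y(r)=\exp(\fl\cap p^r\fg_y)$. Hence $\xi\in\fl^\#+p^{-r}\fg_y^\#$, and $\fg_y^\#\subset\frac12\fg_y$.
\end{proof}

\subsection{Newforms and isogeny factors}

Let $\cS$ be the union of the spaces of holomorphic differentials on the congruence curves of discriminant $D$. The group $B_+^\times/\Q^\times$ acts on $\cS$, and $\dim\cS^\Gamma=g(\Gamma)$. The action of $B^1$ extends to a smooth action of $B^1(\A_f)$.

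Let $\pi$ be the automorphic representation of a weight two newform, and let $[\pi]$ be its class under twisting by Dirichlet characters. Put $\pi^D_p=\pi_p$ for $p\nmid D$. For $p\mid D$, let $\pi_p^D$ be the Jacquet--Langlands transfer of $\pi_p$, interpreted as $0$ if $\pi_p$ is a principal series. Put $\pi^D=\bigotimes_p\pi_p^D$.

\begin{proposition}\label{prop:decomposition}
There is a decomposition $\cS=\bigoplus_{[\pi]}\cS[\pi]$ with the following properties.
\begin{enumerate}
\item $\cS[\pi]$ is a quotient of $\pi^D$, compatibly with the actions of $B_+^\times$ and $B^1(\A_f)$. If $\pi$ is not CM, the quotient map is an isomorphism.
\item Each non-CM $\pi$ determines a simple complex abelian variety $A_\pi$ up to isogeny, which is not a CM elliptic curve. We have $A_\pi\sim A_{\pi'}$ exactly when $\pi'$ is a twist of a Galois conjugate of $\pi$.
\item The $A_\pi$-isotypic part of $\Jac(X_\Gamma)$ has dimension $\sum\dim\cS[\pi']^\Gamma$, summed over the classes with $A_{\pi'}\sim A_\pi$. The CM classes account for a product of CM elliptic curves.
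\end{enumerate}
\end{proposition}

\begin{proof}
By \cite{JL}, the differentials on the adelic Shimura curves of $B$ form the space $\bigoplus_\pi\pi^D$. Let $\cS[\pi]$ be the image of $\pi^D$ under restriction to the identity component. It depends only on $[\pi]$, and these images span $\cS$.

Take $\phi_i\in\pi_i^D$, with the $[\pi_i]$ distinct, and suppose that $\sum\phi_i$ restricts to zero. Then $\sum_i\sum_\chi\phi_i\cdot(\chi\circ\nrd)=0$, where $\chi$ runs over the characters of the component group at a common level. Each inner sum vanishes, so each $\phi_i$ restricts to zero. If $\pi_i$ is not CM, the terms of the inner sum lie in distinct representations, and so $\phi_i=0$. This proves the decomposition and (1).

By the Eichler--Shimura relation and Faltings's isogeny theorem, the Jacobians of the adelic curves decompose correspondingly into the modular abelian varieties $A_f$. For CM forms, $A_f$ is geometrically isogenous to a power of a CM elliptic curve. The other assertions of (2) and (3) follow from Ribet's description of the geometric homomorphisms between the $A_f$ \cite[Theorems 4.7 and 5.1]{RibB}.
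\end{proof}

Let $\cm(\Gamma)$ be the sum of $\dim\cS[\pi]^\Gamma$ over the CM classes. For $p\nmid D$, we define two more such sums, both over \emph{non-CM} classes:
\begin{itemize}
\item $\ps_p(\Gamma)$, over the classes for which $\pi_p$ is a principal series, and
\item $\dep_p(\Gamma,r)$, over the classes with $r(\pi_p)\geq r$.
\end{itemize}
Both conditions are invariant under Galois conjugation, so they are properties of $A_\pi$. In particular, if $X'$ has discriminant divisible by $p$, then
\begin{equation}\label{eq:obstruction}
\delta(X_\Gamma,X')\geq\ps_p(\Gamma).
\end{equation}

\section{Counting isogeny factors}\label{s:counting}

\subsection{Enlarging a congruence group}

Let $J\subset B^1(\A_f)$ be a compact subgroup normalized by $\Gamma$. Let $\Gamma[J]$ be the group generated by $\Gamma$ and the image of $B^1\cap KJ$. It is a congruence group, and $\cS^{\Gamma[J]}=\cS^\Gamma\cap\cS^J$. Strong approximation identifies $\Gamma[J]/\Gamma$ with $J/(J\cap K)$, so
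\begin{equation}\label{eq:index}
v(\Gamma)=[J:J\cap K]\;v(\Gamma[J]).
\end{equation}

\begin{lemma}\label{lem:CW}
\begin{enumerate}
\item If $M$ is a representation of a finite congruence quotient of a congruence group $\Lambda$, then $\dim\Hom_\Lambda(M,\cS)\geq(g(\Lambda)-1)\dim M$.
\item Let $\cY$ be a $\Gamma$-stable set of irreducible representations of $J$, and let $M_\cY$ be the $\cY$-isotypic part of $\C[J/(J\cap K)]$. Then $\Hom_{\Gamma[J]}(M_\cY,\cS)$ is a direct summand of $\cS^\Gamma$. If $[\pi]$ contributes to it, then $\pi^D$ contains a member of $\cY$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the Chevalley--Weil formula \cite{CW}, whose ramification terms are nonnegative. For (2), the space $M_\cY$ is a direct summand of the $\Gamma[J]$-module $\C[\Gamma[J]/\Gamma]$, and Frobenius reciprocity applies. A $\Gamma[J]$-equivariant map $M_\cY\to\cS$ is $J$-equivariant, because $B^1\cap KJ$ is dense in $KJ$.
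\end{proof}

\subsection{Atkin--Lehner elements}

Let $p\nmid D$. The group $\Gamma$ has bounded orbits on the tree at $p$, so it fixes a vertex or inverts an edge. Let $\Gamma^0\subset\Gamma$ be the subgroup, of index at most $2$, on which $\ord_p\circ\nrd$ is even. It fixes a vertex.

\begin{lemma}\label{lem:AL}
We have $\ps_p(\Gamma)=\ps_p(\Gamma^0)/[\Gamma:\Gamma^0]$.
\end{lemma}

\begin{proof}
Suppose that $\Gamma\ne\Gamma^0$. The edge inverted by $\Gamma$ cuts $\mathbb P^1(\Q_p)$ into two open halves. A principal series $\pi_p$ is a space of sections of a line bundle on $\mathbb P^1(\Q_p)$. Decomposing sections by support writes $\cS[\pi]=\pi^D$ as a sum of two subspaces. These are preserved by $\Gamma^0$ and exchanged by the other elements of $\Gamma$.
\end{proof}

\subsection{Factors with complex multiplication}

All forms with CM by a given field produce geometrically isogenous elliptic curves, whatever their local components. We must therefore show that such forms are rare.

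\begin{proposition}\label{prop:CM}
We have $\cm(\Gamma)\ll v(\Gamma)^{9/10}$, with an absolute constant. If $\Sigma(\Gamma)$ lies in a fixed finite set, then $\cm(\Gamma)\ll v(\Gamma)^{4/5}$, with a constant depending on that set.
\end{proposition}

\begin{proof}
Put $v=v(\Gamma)$ and $\Sigma=\Sigma(\Gamma)$. We write $a\lesssim b$ for $a\ll_\varepsilon v^\varepsilon b$. By Lemma \ref{lem:volume}, factors of the form $C^{|\Sigma|}$ are $\lesssim1$, and $I=[\widehat{\mathcal O}^1:K]\lesssim v$.

A contributing $\pi$ is tempered, and is a twist of an unramified representation at each prime outside $\Sigma$. Let $\tau$ be the tuple of its types at $\Sigma$, and put $\nu(\tau)=\prod_{\ell\in\Sigma}\ell^{r(\pi_\ell)}$. The number $m(\tau)=\dim(\pi^D)^K$ depends only on $\tau$ and is at least $\dim\cS[\pi]^\Gamma$. By (R3) and the Plancherel formula for the characteristic function of $K$,
\begin{equation}\label{eq:planch}
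\sum_\tau\nu(\tau)m(\tau)\lesssim v,\qquad\#\{\tau:\nu(\tau)\leq Y\}\lesssim Y\quad(1\leq Y\leq v).
\end{equation}

Next we show that $m(\tau)\lesssim v^{1/2}$. Let $\sigma$ be an irreducible representation of $\widehat{\mathcal O}^1$ with $\sigma^K\neq0$. Then $\dim\sigma\cdot\dim\sigma^K\leq I$, so $\dim\sigma\leq I$ and $\dim\sigma^K\leq I^{1/2}$. For $\ell\nmid D$, (R3) shows that $\pi_\ell$ has $O(1)$ constituents of each exact level $\ell^n$ under $\mathcal O_\ell^1$, each of dimension $\gg\ell^n$. For $\ell\mid D$, the restriction of $\pi_\ell^D$ has $O(1)$ constituents in all. In both cases the sum of $(\dim\sigma_\ell)^{-\varepsilon}$ over the constituents is $O_\varepsilon(1)$. Hence $\lesssim1$ constituents of $\pi^D$ have $K$-fixed vectors, which proves the claim.

Finally we count the CM classes with a given $\tau$. Let $\pi$ come from a Hecke character $\lambda$ of an imaginary quadratic field $F$. A prime that ramifies in $F$ divides $\nu(\tau)$. So there are $\lesssim1$ choices for $F$, all with $|d_F|\ll\nu(\tau)$. The class $[\pi]$ is determined by $\lambda/\lambda^c$, whose infinity type is fixed. The restriction to inertia of the adjoint parameter $\chi_F\oplus\mathrm{Ind}(\lambda/\lambda^c)$ is determined by the type. This leaves $\lesssim1$ possibilities for $\lambda/\lambda^c$ on the local units. Thus, when $m(\tau)\ne0$, there are $\lesssim\max_F h_F\lesssim\nu(\tau)^{1/2}$ classes.

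Splitting the sum over $\tau$ at $\nu(\tau)=Y$ and using \eqref{eq:planch}, we get
\[ \cm(\Gamma)\lesssim Y^{3/2}v^{1/2}+vY^{-1/2}. \]
With $Y=v^{1/4}$ this is $\lesssim v^{7/8}$. If $\Sigma$ lies in a fixed set, then $h_F$ is bounded, and the estimate becomes $Yv^{1/2}+v/Y\lesssim v^{3/4}$.
\end{proof}

Together with \eqref{eq:genus}, this gives a fact that we use throughout the next section. Suppose that a set of twist classes contributes at least $\kappa v(\Lambda)-O(1)$ to $\dim\cS^\Lambda$. Then its non-CM members contribute at least $\frac\kappa2v(\Lambda)-O_\kappa(1)$. The value of the positive constant $\kappa$ may change from line to line.

\section{Principal series factors}\label{s:lower}

We analyze $\Gamma$ at a single prime in two ways. The first gives the sharp dependence on the level, with constants depending on $p$. The second is coarser, but has absolute constants.

\subsection{The case of a fixed prime}

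\begin{proposition}\label{prop:fixed}
Fix a prime $p$, and let all constants depend only on $p$. For each congruence group $\Gamma$, there are an integer $c\geq0$ and an open pro-$p$ subgroup $R\subset B^1(\Q_p)$ normalized by $\Gamma$ such that the following hold.
\begin{enumerate}
\item $[R:R\cap K]\gg p^{2c}$.
\item If $\cS[\pi]^\Gamma\neq0$, then $r(\pi_p)\leq c+O(1)$.
\item If $p\nmid D$, then $\dep_p(\Gamma,c-O(1))\geq\kappa v(\Gamma)-O(1)$.
\item If $p\nmid D$, then $\ps_p(\Gamma)\geq\kappa p^{-c/2}v(\Gamma)-O(1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The lattice of $K_p$.} A subgroup of bounded index in $K_p$ lies in a uniform pro-$p$ group of dimension $3$. It is therefore torsion-free and of rank at most $3$. By \cite[Theorems 3.10 and 4.5]{DDMS}, $K_p$ has a uniform subgroup $\exp L_1$ of bounded index, where $L_1$ is a Lie lattice in the trace zero part of $B_p$.

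By the Jordan splitting of the trace form, $L_1$ has a sublattice of bounded index of the form
\[ L=\Z_pp^{a_1}E_1\oplus\Z_pp^{a_2}E_2\oplus\Z_pp^{a_3}E_3,\qquad0\leq a_1\leq a_2\leq a_3. \]
Here the $E_i$ are pairwise orthogonal, and the scalars $\epsilon_i=E_i^2$ lie in a fixed set of square class representatives of valuation $0$ or $1$. Write $(a,b,c)=(a_1,a_2,a_3)$. The bracket $[E_1,E_2]=2E_1E_2$ is a multiple of $E_3$ by a scalar of bounded valuation. Since $[L,L]\subset L_1$, we obtain
\begin{equation}\label{eq:triangle}
c\leq a+b+O(1).
\end{equation}
Each element of $K_p$ has a power of bounded exponent in $\exp L_1$. So there is $t=O(1)$ such that
\begin{equation}\label{eq:sandwich}
\exp L\subset K_p,\qquad\text{and}\qquad\exp Y\in K_p\ \Longrightarrow\ Y\in p^{-t}L.
\end{equation}

\emph{A filtration normalized by $\Gamma$.} Put $\mathfrak a=\bigoplus\Z_pE_i$. For $\gamma\in\Gamma$, write $\Ad(\gamma)E_j=\sum_i\gamma_{ij}E_i$. By \eqref{eq:sandwich}, $\ord_p\gamma_{ij}\geq a_i-a_j-t$. Since $\Ad(\gamma)$ is orthogonal, $\gamma_{ij}\epsilon_i=(\gamma^{-1})_{ji}\epsilon_j$, and so also $\ord_p\gamma_{ij}\geq a_j-a_i-t-1$. Thus $\ord_p\gamma_{ij}\geq-t-1$.

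It follows that $\mathfrak a'=\sum_\gamma\Ad(\gamma)\mathfrak a$ contains $\mathfrak a$ with bounded index. For a suitable $k=O(1)$, the lattice $\Z_p+p^k\mathfrak a'$ is a $\Gamma$-stable order of bounded discriminant. If $p\nmid D$, the maximal orders containing it form a finite subtree. Its center is a $\Gamma$-stable vertex or edge $\{x,x'\}$, and we put $\fg_*=\fg_x\cap\fg_{x'}$. If $p\mid D$, let $\fg_*$ be the trace zero part of the maximal order. In both cases $\fg_*$ is $\Gamma$-stable and lies between $p^{O(1)}\mathfrak a$ and $p^{-O(1)}\mathfrak a$.

Put $J(m)=\exp(p^m\fg_*)$ for $m\geq2$, and take $R=J(2)$. The exponential preserves indices, so \eqref{eq:sandwich} and \eqref{eq:triangle} give $[R:R\cap K]\gg p^{a+b+c}\gg p^{2c}$. This is (1). Moreover $K\supset J(c+O(1))$, which gives (2), using (R2) when $p\mid D$.

From now on $p\nmid D$. By the Campbell--Hausdorff formula, $\psi_\xi$ is a character of $J(m)$ when $\xi\in p^{1-2m}\fg_*$.

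\emph{Proof of (3).} If $c$ is bounded, the claim follows from Proposition \ref{prop:CM}. So assume that $c$ is large. Let $\xi=p^{t-c}E_3$ and $m=c-t_1$, where $t_1$ is a sufficiently large constant. Then $\psi_\xi$ is a character of $J(m)$, and it is trivial on $K\cap J(m)$ by \eqref{eq:sandwich}. Every $\xi'\in\xi+(p^m\fg_*)^\#$ satisfies $\ord_p(\xi'^2)=\ord_p(\xi^2)=-2c+O(1)$. By Lemma \ref{lem:intertwine}, a representation containing $\psi_\xi$ has $r\geq c-O(1)$.

Apply Lemma \ref{lem:CW}, with $\cY$ the $\Gamma$-orbit of $\psi_\xi$. Such representations contribute at least $g(\Gamma[J(m)])-1$ to $\dim\cS^\Gamma$. As $\Gamma$ has bounded index in $\Gamma[J(m)]$, this proves (3).

\emph{Proof of (4).} Suppose first that $b$ is bounded. Then so is $c$, by \eqref{eq:triangle}, and $\Gamma^0$ has bounded index in $\Gamma^0[J_x(0)]$. Every form on the latter group is a twist of an unramified principal series at $p$. Now Lemma \ref{lem:AL} gives (4).

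Suppose that $b$ is large. Since $B_p$ is split, $\epsilon_2$ is a norm from $\Q_p[E_1]$. Hence the plane $\Q_pE_2\oplus\Q_pE_3$ contains an element $\eta$ with $\eta^2=1$. There are finitely many triples $(\epsilon_i)$, so we may take $\eta$ with bounded coordinates. Choose a constant $t_1$ such that $\xi=p^{t_1-b}\eta$ pairs integrally with $p^{-t}L$ and with $p^b\fg_*$. Put $m=b-t_2$, where $t_2$ is a sufficiently large constant. Then $\psi_\xi$ is a character of $J(m)/J(b)$ that is trivial on $K\cap J(m)$.

There is a vertex $y$ at bounded distance from $x$, and an identification $\mathcal O_y=M_2(\Z_p)$, for which $\eta=\mathrm{diag}(1,-1)$. Put $n=b-t_1-\ord_p2-1$. By the choice of $t_2$, we have $J_y(n)\subset J(m)$. The restriction of $\psi_\xi$ to $J_y(n)$ has the form in (R1). So only principal series contain $\psi_\xi$.

By Lemma \ref{lem:CW}, principal series contribute at least $g(\Gamma[J(m)])-1$ to $\dim\cS^{\Gamma[J(b)]}$. The group $\Gamma[J(b)]$ has bounded index in $\Gamma[J(m)]$. Therefore
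\[ \ps_p(\Gamma)\geq\ps_p(\Gamma[J(b)])\geq\kappa\,v(\Gamma[J(b)])-O(1). \]
By \eqref{eq:sandwich}, $[J(b):J(b)\cap K]\ll p^{c-b}$. By \eqref{eq:triangle} and $a\leq b$, we have $c-b\leq c/2+O(1)$. Now (4) follows from \eqref{eq:index}.
\end{proof}

\subsection{The case of a large prime}

In this subsection all constants are absolute, and $p_0$ denotes a sufficiently large one.

\begin{proposition}\label{prop:large}
Let $p\geq p_0$ and $p\nmid D$. Let $c\geq0$ be least such that $K\supset J_x(c)$ for some vertex $x$.
\begin{enumerate}
\item If $c\geq1$, there is an open pro-$p$ group $R\subset B^1(\Q_p)$ normalized by $\Gamma$ such that $[R:R\cap K]\geq p^{c-1}$ and $KR$ has proper image in $\SL_2(\F_p)$.
\item If $c\geq2$, then $\dep_p(\Gamma,c)\geq\kappa v(\Gamma)-O(1)$.
\item $\ps_p(\Gamma)\geq\kappa p^{-c}v(\Gamma)-O(1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $c=0$, every form is a principal series at $p$, and (3) follows. Assume that $c\geq1$. By the Iwahori factorization, the vertices $x$ with $K\supset J_x(c)$ form a subtree. This subtree is $\Gamma$-stable. So we may choose $x$ to be fixed by $\Gamma$, or to be an endpoint of an edge $\{x,x'\}$ inverted by $\Gamma$.

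For $m\geq1$, let $W_m$ be the image of $K\cap J_x(m)$ in $J_x(m)/J_x(m+1)=\mathfrak{sl}_2(\F_p)$. Taking $p$-th powers shows that $W_m\subset W_{m+1}$. Hence $W_m$ is proper exactly when $m<c$.

For (1), take $R=J_x(1)$ if $\Gamma$ fixes $x$, and $R=J_x(1)J_{x'}(1)$ otherwise. The index is at least $p^{c-1}$ because $W_1,\dots,W_{c-1}$ are proper. In the first case, the image of $KR$ is proper by Lemma \ref{lem:volume}(1). In the second case it lies in a Borel subgroup. By Lemma \ref{lem:volume}(2), we also have $v(\Gamma[R])\gg p$. Thus \eqref{eq:genus} applies to every congruence group contained in $\Gamma[R]$.

\emph{Proof of (2).} We find a $\Gamma$-stable group $J=\exp\fl\subset R$, with $J/(J\cap K)$ abelian, such that at least half of the characters of this quotient are \emph{good}. By this we mean that they have the form $\psi_\xi$, with $\ord_p(\xi'^2)<2-2c$ for all $\xi'\in\xi+\fl^\#$. By Lemma \ref{lem:intertwine}, a representation containing a good character has $r\geq c$. By Lemma \ref{lem:CW}, \eqref{eq:genus} and \eqref{eq:index}, these representations then contribute at least $v(\Gamma)/40$, and (2) follows.

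Suppose that $\Gamma$ fixes $x$ and that $W_{c-1}$ is not a Borel subalgebra. The determinant is then a nonzero quadratic form on $W_{c-1}^\perp$. Take $J=J_x(c-1)$. Every $\xi\in p^{-c}\fg_x$ for which $p^c\xi$ reduces to a non-nilpotent element of $W_{c-1}^\perp$ gives a good character.

In all other cases there is a $\Gamma$-stable edge $\{x,x'\}$ with $K\supset J_x(c)J_{x'}(c)$. It is either the inverted edge or the edge defined by the Borel subalgebra. Put
\[ I_1=J_x(c-1)\cap J_{x'}(c-1),\qquad I_0=J_x(c-1)J_{x'}(c-1). \]
In a suitable standard basis $e,h,f$, their lattices are $\langle p^{c-1}e,p^{c-1}h,p^cf\rangle$ and $\langle p^{c-2}e,p^{c-1}h,p^{c-1}f\rangle$.
\begin{itemize}
\item If $K\not\supset I_1$, take $J=I_1$. Then $J/(J\cap K)$ has order $p$. Its nontrivial characters are given by $\xi=up^{-c}h$ with $u$ a unit, and they are good.
\item If $K\supset I_1$, take $J=I_0$. The groups $J_x(c-1)$ and $J_{x'}(c-1)$ map to the two coordinate axes of $I_0/I_1\cong\F_p^2$. By the minimality of $c$, the image of $K\cap I_0$ contains neither axis. So at least half of the characters of $J/(J\cap K)$ are nontrivial on both axes. These are given by $\xi=up^{-c}e+u'p^{1-c}f$ with $u,u'$ units, and they are good.
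\end{itemize}

\emph{Proof of (3).} By Lemma \ref{lem:AL}, we may assume that $\Gamma$ fixes $x$. Let $b\geq1$ be least with $\dim W_b\geq2$, and put $\Lambda'=\Gamma[J_x(b)]$. Then $v(\Lambda')\geq p^{b-c}v(\Gamma)$.

Suppose that $b\geq2$. The space $W_{b-1}^\perp$ has dimension at least $2$. In any such subspace of $\mathfrak{sl}_2(\F_p)$, a proportion at least $(p-1)^2/2p^2\geq1/3$ of the elements have nonzero eigenvalues in $\F_p$. By (R1), the corresponding characters of $J_x(b-1)$ occur only in principal series. Lemma \ref{lem:CW}, applied to $\Lambda'$ and $J_x(b-1)$, gives $\ps_p(\Lambda')\geq\kappa v(\Lambda')-O(1)$, which suffices.

Now let $b=1$. Put $\Lambda=\Gamma[J_x(0)]$, and let $H$ be the image of $K_p$ in $G=\SL_2(\F_p)$. Then $H$ is proper, and $\Lambda/\Lambda'=G/H$. If $H$ has index at most $2$ in a Borel subgroup, then $v(\Lambda)\gg v(\Lambda')/p$. All forms on $\Lambda$ are principal series at $p$, so we are done in this case.

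Otherwise, let $M$ be the part of $\C[G/H]$ made up of the representations $I(\chi)$ with $\chi^2\neq1$. We claim that $\dim M\gg[G:H]$. The multiplicity of $I(\chi)$ is the number of $H$-orbits of lines in $\F_p^2$ for which $\chi$ is trivial on the group of eigenvalues of the stabilizer. We use Dickson's classification.
\begin{itemize}
\item If $p\nmid|H|$, all but at most two lines have stabilizers of order at most $10$. So there are $\gg p/|H|$ orbits that each contribute to $\gg p$ characters. As $\dim I(\chi)=p+1$, we get $\dim M\gg p^3/|H|$.
\item If $p\mid|H|$, then $H$ has index $n\geq3$ in a Borel subgroup. In this case $\dim M\geq(p+1)(n-2)$, while $[G:H]=(p+1)n$.
\end{itemize}

The curve $X_\Lambda$ may have genus $0$, so we pass to the stabilizer $\Lambda_B\subset\Lambda$ of a line in $\F_p^2$. Choose one character from each pair $\{\chi,\chi^{-1}\}$. Let $M_+\subset M$ be the sum of the corresponding eigenspaces for the Borel subgroup of $G$ fixing that line. The space $M_+$ is $\Lambda_B$-stable, generates $M$, and has dimension $\dim M/(p+1)$. Hence $M=\mathrm{Ind}_{\Lambda_B}^\Lambda M_+$. Since $v(\Lambda_B)=(p+1)v(\Lambda)\geq50$, Lemma \ref{lem:CW}(1) gives
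\[ \dim\Hom_\Lambda(M,\cS)=\dim\Hom_{\Lambda_B}(M_+,\cS)\geq\tfrac1{20}v(\Lambda)\dim M\gg v(\Lambda'). \]
By (R1) and Lemma \ref{lem:CW}(2), we again have $\ps_p(\Lambda')\geq\kappa v(\Lambda')-O(1)$.
\end{proof}

We also need a counterpart of part (1) at a ramified prime.

\begin{lemma}\label{lem:division}
Let $p\geq5$ divide $D$. Suppose that $\cS[\pi]^\Gamma\neq0$ for some $\pi$ with $r(\pi_p)\geq c\geq2$. Then $[U_1:U_1\cap K]\geq p^{c-1}$.
\end{lemma}

\begin{proof}
By (R2), $K$ does not contain $U_{2c-3}$. So for some $j\geq2c-3$, the group $K\cap U_j$ does not map onto $U_j/U_{j+1}$. The $p$-th power map gives isomorphisms $U_k/U_{k+1}\to U_{k+2}/U_{k+3}$ for $k\geq1$. Surjectivity therefore fails at each of the positive integers $j,j-2,j-4,\dots$, and there are at least $c-1$ of these.
\end{proof}

\subsection{The lower bounds}

Let $X=X_\Gamma$, and let $S$ be the set of primes dividing exactly one of $D$ and $D'$. For $p\in S$, let $Y_p$ be whichever of $X$ and $X'$ has discriminant prime to $p$.

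\begin{proof}[Proof of Theorem \ref{thm:fixed}(1)]
All constants may depend on $S$. We may assume that $g$ is large and that $\delta(X,X')\leq\varepsilon g$ for a small constant $\varepsilon$. Since $|g(X)-g(X')|\leq\delta(X,X')$, both curves then have $v\asymp g$.

Let $c_p$ be the integer that Proposition \ref{prop:fixed} attaches to $Y_p$. By part (3) and the smallness of $\varepsilon$, the two Jacobians share a factor $A_\pi$ with $r(\pi_p)\geq c_p-O(1)$. By part (2), the integer attached to the other curve is at least $c_p-O(1)$. So for every $p\in S$, part (1) gives a pro-$p$ group $R_p$ normalized by $\Gamma$, with $[R_p:R_p\cap K]\gg p^{2c_p}$.

Put $R=\prod_{p\in S}R_p$. Its factors have coprime orders, so $R\cap K=\prod(R_p\cap K)$. Thus
\begin{equation}\label{eq:product}
v(\Gamma)=v(\Gamma[R])\prod_{p\in S}[R_p:R_p\cap K].
\end{equation}
As $v(\Gamma[R])\geq1/84$, we get $\prod p^{2c_p}\ll g$. Some $p\in S$ therefore has $p^{c_p/2}\ll g^{1/(4s)}$. For this prime, \eqref{eq:obstruction} and Proposition \ref{prop:fixed}(4) give the result.
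\end{proof}

\begin{proof}[Proof of the inequality in Theorem \ref{thm:uniform}]
All constants are now absolute. As before, we may assume that $g$ is large and that $\delta(X,X')\leq\varepsilon g$. Attach $c_p$ to $Y_p$ by Proposition \ref{prop:fixed} if $p<p_0$, and by Proposition \ref{prop:large} if $p\geq p_0$. In either case \eqref{eq:obstruction} gives
\[ \delta(X,X')\geq\kappa p^{-c_p}g-O(1). \]
We may thus assume that every $c_p$ is positive. It suffices to prove that $v(\Gamma)\geq\kappa^s\prod_{p\in S}p^{c_p}$, since then some $p^{c_p}$ is $O(g^{1/s})$.

For $p<p_0$, choose $R_p$ as in the preceding proof. For $p\geq p_0$ with $p\nmid D$, choose $R_p$ by Proposition \ref{prop:large}(1). For $p\geq p_0$ with $p\mid D$, take $R_p=U_1$. In this last case, if $c_p\geq2$, then Proposition \ref{prop:large}(2) applied to $X'$ shows that the Jacobians share a factor $A_\pi$ with $r(\pi_p)\geq c_p$. So Lemma \ref{lem:division} applies.

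Hence $[R_p:R_p\cap K]\geq p^{c_p-1}$ for all $p\in S$ with $p\geq p_0$. All of these primes lie in $\Sigma(\Gamma[R])$, by Lemma \ref{lem:volume}(1). By Lemma \ref{lem:volume}(2), each contributes a further factor $(p-1)/2$ to the lower bound for $v(\Gamma[R])$. The required estimate now follows from \eqref{eq:product}.
\end{proof}

\section{Nearly isogenous Jacobians}\label{s:construction}

The optimality in Theorem \ref{thm:uniform} is quickly checked. Let $D'$ be a product of $s$ distinct primes in $[T,2T]$, and take $X=X_0(D')$ and $X'=X_0^{D'}(1)$. Then $g\asymp_sT^s$. By Ribet's isogeny,
\[ \delta(X,X')\leq2\sum_{p\mid D'}g(X_0(D'/p))\ll_sT^{s-1}. \]
The rest of this section concerns fixed discriminants.

\subsection{A local identity}

Let $u$ be a quadratic nonresidue modulo $p$ if $p$ is odd, and let $u=5$ if $p=2$. For $w\in\{1,u\}$, let $B_w$ be the quaternion algebra over $\Q_p$ with
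\[ E_1^2=w,\qquad E_2^2=-p/w,\qquad E_3=E_1E_2=-E_2E_1,\qquad E_3^2=p. \]
The algebra $B_1$ is split, and $B_u$ is the division algebra. For $n\geq3$, put
\[ L_w=\langle p^nE_1,\,p^nE_2,\,p^{2n-2}E_3\rangle\ \subset\ L_w^+=\langle p^nE_1,\,p^nE_2,\,p^{n+1}E_3\rangle. \]
Both lattices satisfy $[L,L]\subset p^2L$. Their exponentials $H_w\subset H_w^+$ are therefore uniform open subgroups of the norm one group, and $\exp$ preserves Haar measure. The group $H_w$ has volume $\asymp_pp^{-4n}$, and $[H_w^+:H_w]=p^{n-3}$. Note that $L_w$ is extremal for \eqref{eq:triangle}.

\begin{lemma}\label{lem:gauss}
Let $\pi$ be an infinite-dimensional irreducible smooth representation of $\GL_2(\Q_p)$. Let $\pi'$ be its transfer to $B_u^\times$, or $0$ if $\pi$ is a principal series. Then
\[ \dim\pi^{H_1}-\dim\pi^{H_1^+}=\dim\pi'^{H_u}-\dim\pi'^{H_u^+}. \]
\end{lemma}

\begin{proof}
Push forward the Haar probability measures of $L_w$ and $L_w^+$ under $Y\mapsto Y^2\in\Q_p$, and let $\mu_w$ be the first minus the second. We claim that $\mu_u=-\mu_1$.

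Put $G(y)=\int_{\Z_p}\psi(yz^2)\,dz$. The Fourier transform of $\mu_w$ is
\[ \widehat\mu_w(y)=G(wp^{2n}y)\,G(-w^{-1}p^{2n+1}y)\,\bigl(G(p^{4n-3}y)-G(p^{2n+3}y)\bigr). \]
The last factor vanishes unless $\ord_py<-2n-3$. In that range the arguments of the first two factors have valuation at most $-2$. The classical evaluation of Gauss sums gives, for every $p$ including $2$,
\[ G(u^{\pm1}y)=(-1)^{\ord_py}G(y)\qquad\text{when }\ord_py\leq-2. \]
The two arguments have valuations of opposite parity. So $\widehat\mu_u=-\widehat\mu_1$, which proves the claim.

The characters of $\pi$ and $\pi'$ are locally integrable class functions. Their values at $\exp Y$ are thus functions $\theta(Y^2)$ and $\theta'(Y^2)$. The two sides of the lemma equal $\int\theta\,d\mu_1$ and $\int\theta'\,d\mu_u$. The measure $\mu_u$ is carried by the nonsquares, because $B_u$ is a division algebra. So the same is true of $\mu_1$. The nonsquares correspond to the elliptic conjugacy classes, and on these $\theta=-\theta'$. For discrete series this is the character identity of \cite[\S15]{JL}, and for principal series both sides vanish. The two integrals are therefore equal.
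\end{proof}

\subsection{The curves}

\begin{proof}[Proof of Theorem \ref{thm:fixed}(2) and Corollary \ref{cor:family}]
Let $S$ be a nonempty set of $s$ primes outside which all the given algebras have the same ramification. For large $T$, choose $n_p$ with $T\leq p^{n_p}<pT$ for each $p\in S$.

Given one of the algebras $B$, identify $B_p$ for $p\in S$ with the appropriate $B_w$. Let $H_p\subset H_p^+$ be the groups above with $n=n_p$. Let $\Gamma$ be the image of
\[ B^1\cap\Bigl(\prod_{p\in S}H_p\times\prod_{\ell\notin S}\mathcal O_\ell^1\Bigr), \]
and let $\Gamma_p$ be defined in the same way with $H_p$ replaced by $H_p^+$ at the single prime $p$. Then
\[ g(\Gamma)\asymp T^{4s},\qquad g(\Gamma_p)\ll T^{4s-1}. \]

Fix a non-CM class $[\pi]$. Let $x_p\geq y_p$ be the dimensions of the spaces of $H_p$-invariants and $H_p^+$-invariants in $\pi_p^D$. Let $z$ be the product, over $\ell\notin S$, of the dimensions of the spaces of $\mathcal O_\ell^1$-invariants in $\pi_\ell^D$. By Lemma \ref{lem:gauss}, the number
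\[ e(\pi)=z\prod_{p\in S}(x_p-y_p) \]
is the same for all the given algebras. By Proposition \ref{prop:decomposition}, $\dim\cS[\pi]^\Gamma=z\prod x_p$. Hence
\[ 0\leq\dim\cS[\pi]^\Gamma-e(\pi)\leq z\sum_{p\in S}y_p\prod_{q\neq p}x_q=\sum_{p\in S}\dim\cS[\pi]^{\Gamma_p}. \]

Let $\Gamma'$ be the group built from a second algebra. Summing over $[\pi]$ and using Proposition \ref{prop:decomposition}(3), we get
\[ \delta(X_\Gamma,X_{\Gamma'})\leq\sum_{p\in S}\bigl(g(\Gamma_p)+g(\Gamma'_p)\bigr)+\cm(\Gamma)+\cm(\Gamma'). \]
The sets $\Sigma(\Gamma)$ and $\Sigma(\Gamma')$ lie in a finite set independent of $T$. So Proposition \ref{prop:CM} bounds the last two terms by $O(T^{16s/5})$. Since $s\geq2$ whenever two of the algebras are distinct, we conclude that
\[ \delta(X_\Gamma,X_{\Gamma'})\ll T^{4s-1}\asymp g^{1-1/(4s)}. \]
Taking $S$ to be the set of primes dividing exactly one of $D$ and $D'$ proves Theorem \ref{thm:fixed}(2).

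For Corollary \ref{cor:family}, build $X_i$ from each $D_i$ with the same $S$ and $T$. The largest common isogeny factor $A$ satisfies $g(X_i)-\dim A\leq\sum_j\delta(X_i,X_j)\ll g(X_i)/T$. Now let $T\to\infty$.
\end{proof}

\section{Ausblick}\label{s:questions}

\subsection{Totally real fields}

Two steps above use that the base field is $\Q$. In Proposition \ref{prop:fixed}, the lattice $L$ has rank three. In \eqref{eq:product}, the local groups have coprime orders. Over a larger field, a congruence subgroup can link two places of the same residue characteristic.

\begin{question}
What is the optimal exponent in Theorem \ref{thm:fixed} for two non-conjugate quaternion algebras over a totally real field? How does it depend on the residue characteristics of the places where they differ?
\end{question}

\subsection{Finite fields}

Our obstruction distinguishes factors by their behavior at a prime dividing one of the discriminants. It is not visible after reduction modulo a single good prime.

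\begin{question}
Fix a prime $\ell$. Are there only finitely many pairs of congruence curves of distinct discriminants, with levels and discriminants prime to $\ell$, whose Jacobians become isogenous over $\overline{\F}_\ell$?
\end{question}

\end{document}
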